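\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Initial monomials of invariants]{Initial monomials \& standard
monomial bases for the ring of $SL_n$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SL_n(K)$ act on the space $X$ of $m$ vectors and $q$ covectors, where
$K$ is an infinite field of any characteristic. Lakshmibai and Shukla gave
generators, relations and a standard monomial basis for $K[X]^{SL_n(K)}$,
and showed that this ring is Cohen-Macaulay. We give a short proof of all
four statements. Its main step finds the initial monomial of an arbitrary
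invariant by a linear substitution. No straightening law and no
fundamental theorem is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{LS}, Lakshmibai and Shukla described the ring
$S=K[X]^{SL_n(K)}$, where $X=V^{\oplus m}\oplus (V^*)^{\oplus q}$,
$V=K^n$, $m,q>n$, and $K$ is algebraically closed. Their main theorem
gives generators for $S$, six types of relations which generate all the
others, a standard monomial basis, and the Cohen-Macaulayness of $S$; see
also \cite[Chapter 11]{LR}. The generators are classical in characteristic
$0$ (cf.\ \cite{W}), and are due to De Concini and Procesi \cite{DP} in
general.

Our aim is to prove this theorem with as little machinery as possible. The
proof in \cite{LS} starts from the standard monomial theory of Schubert
varieties, degenerates an auxiliary graded ring to a toric ring, and
identifies a normal subalgebra of $S$ with $S$ by geometric invariant
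theory. Cohen-Macaulayness can also be reached through representation
theory, by Hashimoto's work on good filtrations and $F$-regularity
\cite{Ha}. The shortest earlier treatment known to us, and the closest to
ours, is that of Bruns, R\"omer and Wiebe \cite[Theorem 3.8]{BRW}. They
show that the initial algebra of $S$ is a normal semigroup ring. To compute
it they rely on three prior results: the straightening law \cite{DRS}, the
first fundamental theorem for $SL_n(K)$ \cite[\S 7]{BV}, and a description
of $S$ by the powers of two divisorial ideals of a determinantal ring
\cite[(9.6), (9.21)]{BV}. They do not treat the ideal of relations.

We compute the initial algebra directly from the group action. The three
prior results are then replaced by the two short lemmas of
\S\ref{twolemmas}. The steps are as follows.

\begin{itemize}
\item A non-zero bihomogeneous polynomial with $h(x+y,y)=h(x,y)$ has
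$\deg_x h\le \deg_y h$ (cf.\ Lemma \ref{degree}).

\item Applied to leading coefficients, this gives linear inequalities for
the exponents of the initial monomial of any invariant (cf.\ Lemma
\ref{ballot}, Proposition \ref{cone}).

\item These inequalities say that the monomial is the initial monomial of a
standard monomial (cf.\ Lemma \ref{bijection}).
\end{itemize}

\noindent From this we obtain, over every infinite field (Theorem
\ref{main}):

\begin{itemize}
\item \textbf{The standard monomial basis and the first fundamental
theorem}, by subtracting initial terms.

\item \textbf{The second fundamental theorem}, by expanding a product of
two generators in the basis and comparing degrees.

\item \textbf{Cohen-Macaulayness}, since the initial monomials are the
lattice points of a rational cone.
\end{itemize}

Only the last item uses outside results. These are Hochster's theorem on
normal semigroup rings and the passage from an initial algebra to the
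algebra itself (cf.\ \S\ref{recall}). Both are general facts, used in
the same way in \cite{BRW}, and in the form of a toric degeneration in
\cite{LS}.

Several ingredients are not ours. The initial monomials of the generators,
the linear independence of standard monomials by this means, and the cone
of exponents are in \cite[\S 3]{BRW}, for a different monomial order; see
also \cite[Lemma A.3]{BMS}. They extend Sturmfels' treatment of the
Grassmannian \cite[Chapter 3]{St}. It is observed in
\cite[Remark 3.4(b)]{BRW} that the classical straightening argument could
be avoided if the initial monomial of an arbitrary element were found
directly; \S\ref{sl2} carries this out. As we recall it, the idea of
proving fundamental theorems for vector invariants by examining leading
monomials goes back to Richman \cite{Ri}; we have not been able to compare
his argument with ours, and claim no priority over it. The inequalities of
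Lemma \ref{dominance} are a form of the dominance order on tableaux
(cf.\ \cite{DEP}), and the proof of Theorem \ref{present} is the usual
rewriting argument for algebras with straightening laws.

In \S\ref{prelim} we fix notation and a monomial order. In \S\ref{sl2} we
prove the inequalities. In \S\ref{standard} we derive the basis and the
relations, and in \S\ref{cm} the Cohen-Macaulay property. The results are
collected in \S\ref{final}.

\section{Preliminaries}\label{prelim}

Throughout, $K$ is an infinite field, $m,q\ge n\ge 1$, and $G=SL_n(K)$. We
keep most of the notation of \cite{LS}.

\subsection{The functions $p(A,B)$, $u(I)$, $\xi(J)$}
Let $U=(u_{ij})$ and $W=(\xi_{jk})$ be matrices of variables, of sizes
$m\times n$ and $n\times q$. The rows of $U$ are the vectors and the
columns of $W$ are the covectors, so that $R=K[X]$ is the polynomial ring
in these variables. Set
\[
S=R^G=\{f\in R\mid f(Ug,g^{-1}W)=f(U,W)\text{ for all }g\in G\}.
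\]
Let $I(r,m)$ be the set of $r$-element subsets of $\{1,\dots,m\}$. Let $H$
be the disjoint union of
\[
H_p=\bigcup_{r=1}^n I(r,m)\times I(r,q),\qquad H_u=I(n,m),\qquad
H_\xi=I(n,q).
\]
To each $\alpha\in H$ we attach an element $f_\alpha$ of $S$:
\begin{itemize}
\item to $(A,B)\in H_p$, the minor $p(A,B)$ of $UW$ with \emph{row set}
$A$ and \emph{column set} $B$;
\item to $I\in H_u$, the $n$-minor $u(I)$ of $U$ with \emph{row set} $I$;
\item to $J\in H_\xi$, the $n$-minor $\xi(J)$ of $W$ with \emph{column set}
$J$.
\end{itemize}
We regard $u(I)$ as having no column set, and $\xi(J)$ as having no row
set. The row sets and column sets of a formal product of $f_\alpha$'s are
those of its factors, listed with repetitions. We put
$p(\emptyset,\emptyset)=1$.

\subsection{The partially ordered set $H$}
For sets of positive integers $A=\{a_1<\dots<a_r\}$ and
$A'=\{a'_1<\dots<a'_s\}$, write $A\le A'$ if $r\ge s$ and $a_j\le a'_j$ for
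all $j\le s$. If $c_k(A)$ denotes the number of elements of $A$ which are
at most $k$, then
\[
A\le A'\iff c_k(A)\ge c_k(A')\text{ for all }k.
\]
This orders $H_u$ and $H_\xi$, and we order $H_p$ componentwise. For
$I\in H_u$ and $J\in H_\xi$, we put $I<(A,B)$ if $I\le A$, and $J<(A,B)$ if
$J\le B$. No other elements of $H$ are comparable.

\begin{defn}\label{std}
A \emph{standard monomial} is a formal product
$f_{\alpha_1}\cdots f_{\alpha_r}$ with $r\ge 0$ and
$\alpha_1\le\dots\le\alpha_r$ in $H$.
\end{defn}

The word ``monomial'' alone will mean a product of variables.

\subsection{A monomial order on $R$}
We use the lexicographic order in which $U$ is read forwards by rows, and
then $W$ is read backwards by columns:
\begin{multline*}
u_{11}>\dots>u_{1n}>u_{21}>\dots>u_{mn}\\
>\xi_{nq}>\dots>\xi_{1q}>\xi_{n,q-1}>\dots>\xi_{11}.
\end{multline*}
For $f\ne0$, the \emph{initial monomial} $\ini(f)$ is the greatest monomial
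occurring in $f$. We have $\ini(ff')=\ini(f)\ini(f')$. For
$A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$, put
\[
u_A=u_{a_11}\cdots u_{a_rr},\qquad \xi_B=\xi_{1b_1}\cdots\xi_{rb_r}.
\]

\begin{lem}\label{diagonal}
We have $\ini(u(I))=u_I$, $\ini(\xi(J))=\xi_J$ and
$\ini(p(A,B))=u_A\xi_B$.
\end{lem}

\begin{proof}
The greatest variable in a square submatrix of $U$ (resp.\ $W$) is its top
left (resp.\ bottom right) entry. By induction on the size, the initial
monomial of a minor of $U$ or $W$ is its main diagonal. In the Cauchy-Binet
formula
\[
p(A,B)=\sum_{C\in I(r,n)}\det U_{A,C}\,\det W_{C,B}
\]
the summands thus have distinct initial monomials, and the greatest comes
from $C=\{1,\dots,r\}$.
\end{proof}

\section{$SL_2(K)$-action}\label{sl2}

In this section we restrict the initial monomial of an invariant, using
the copies of $SL_2(K)$ in $G$ which act on two adjacent coordinates.

\subsection{Two lemmas}\label{twolemmas}
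Consider a polynomial ring over $K$ in finitely many variables, with a
lexicographic order. Let
\[
x_1>y_1>x_2>y_2>\dots>x_N>y_N
\]
be some of the variables. The other variables may lie anywhere in the
order, and are omitted from the notation. Let $\sigma$ be the automorphism
$f(x,y)\mapsto f(x+y,y)$, which sends each $x_l$ to $x_l+y_l$ and fixes all
remaining variables.

\begin{lem}\label{degree}
Let $h\ne0$ be homogeneous of degree $a$ in $x$ and of degree $b$ in $y$.
If $\sigma h=h$, then $a\le b$.
\end{lem}

\begin{proof}
Substitute $y-x$ for $y$ in $h(x+y,y)=h(x,y)$. This gives
\[
h(y,y-x)=h(x,y-x).
\]
Both sides are non-zero, since the substitution is invertible. Every
monomial on the left has degree at most $b$ in $x$, and every monomial on
the right has degree at least $a$ in $x$.
\end{proof}

\begin{lem}\label{ballot}
Let $f\ne0$ satisfy $\sigma f=f$, and suppose that each monomial of $f$ has
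the same degree in $x$ as in $y$. Let $a_l,b_l$ be the exponents of
$x_l,y_l$ in $\ini(f)$. Then for $1\le k\le N$,
\[
\sum_{l\ge k}a_l\le\sum_{l>k}b_l
\qquad\text{and}\qquad
\sum_{l\le k}b_l\le\sum_{l<k}a_l .
\]
\end{lem}

\begin{proof}
As $\sum a_l=\sum b_l$, it suffices to prove the first inequality. Since
$\sigma$ preserves the degree in each pair $x_l,y_l$, we may replace $f$ by
its component of degree $a_l+b_l$ in this pair, for every $l$. By
hypothesis, $f$ is then homogeneous in $x$ and in $y$.

Expand $f$ in the variables greater than $x_k$:
\[
f=Mf_M+\sum_{M'<M}M'f_{M'},\qquad f_M\ne0 .
\]
Here $M,M'$ are monomials in those variables, and the coefficients are
polynomials in the remaining ones; so $\ini(f)=M\ini(f_M)$. The map
$\sigma$ does not mix the two groups of variables, and it sends a monomial
to itself plus smaller terms. Comparing the coefficients of $M$ in
$\sigma f=f$, we get $\sigma f_M=f_M$.

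Now $x_k$ is the greatest of the remaining variables, so its exponent in
any monomial of $f_M$ is at most $a_k$. The exponent of $y_k$ is therefore
at least $b_k$. Hence $h=f_M/y_k^{b_k}$ is a polynomial, and $\sigma h=h$.
It is homogeneous of degree $\sum_{l\ge k}a_l$ in $x$ and of degree
$\sum_{l>k}b_l$ in $y$. Apply Lemma \ref{degree}.
\end{proof}

\subsection{The initial monomial of an invariant}\label{gamma}
Given a monomial of $R$, let $\lambda_j(k)$ be its degree in
$u_{1j},\dots,u_{kj}$, and let $\mu_j(k)$ be its degree in
$\xi_{j1},\dots,\xi_{jk}$ (both are $0$ for $k=0$). Let $\Gamma$ be the set
of monomials such that, for $1\le j<n$,
\begin{align*}
\lambda_{j+1}(k)&\le\lambda_j(k-1)\qquad(1\le k\le m),\tag{a}\\
\mu_{j+1}(k)&\le\mu_j(k-1)\qquad(1\le k\le q),\tag{b}\\
\lambda_{j+1}(m)-\mu_{j+1}(q)&=\lambda_j(m)-\mu_j(q).\tag{c}
\end{align*}

\begin{prop}\label{cone}
If $f\in S$ is non-zero, then $\ini(f)\in\Gamma$.
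\end{prop}

\begin{proof}
Fix $j<n$. Take the pairs $(x_l,y_l)$ to be, in this order,
\[
(u_{1j},u_{1,j+1}),\ \dots,\ (u_{mj},u_{m,j+1}),\
(\xi_{j+1,q},-\xi_{jq}),\ \dots,\ (\xi_{j+1,1},-\xi_{j1}).
\]
These variables decrease as required in \S\ref{twolemmas}, and the signs
have no effect on exponents. Let $g\in G$ differ from the identity only in
the block with rows and columns $j,j+1$. If this block is
\[
\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\text{resp.}\qquad
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},
\]
then $(U,W)\mapsto(Ug,g^{-1}W)$ is the substitution
$(x,y)\mapsto(x+y,y)$, resp.\ $(x,y)\mapsto(tx,t^{-1}y)$. Thus
$\sigma f=f$ and, $K$ being infinite, each monomial of $f$ has the same
degree in $x$ as in $y$. The latter fact gives (c). The second inequality
of Lemma \ref{ballot} at the pair $(u_{kj},u_{k,j+1})$ is (a). The first
inequality at the pair $(\xi_{j+1,k},-\xi_{jk})$ is (b).
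\end{proof}

\section{Standard monomials in $S$}\label{standard}

\subsection{The standard monomial basis}

\begin{lem}\label{bijection}
The map $F\mapsto\ini(F)$ is a bijection from the set of standard monomials
onto $\Gamma$.
\end{lem}

\begin{proof}
Encode a monomial $M$ of $R$ by two arrays $T,T'$, each with $n$
left-justified, weakly increasing, possibly empty rows. Each factor
$u_{ij}$ of $M$ gives an entry $i$ in row $j$ of $T$, and each factor
$\xi_{ji}$ gives an entry $i$ in row $j$ of $T'$.

The entries $\le k$ in row $j$ of $T$ fill its first $\lambda_j(k)$ places.
So (a) says that every entry below the top row has a strictly smaller entry
directly above it. Equivalently, the columns of $T$ are non-empty sets
$A_1\le\dots\le A_r$, each written in increasing order from the top row.
In the same way, (b) says that the columns of $T'$ are non-empty sets
$B_1\le\dots\le B_s$. Given this, (c) says that the length of each of the
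$n$ rows of $T$ is the length of the same row of $T'$ plus $d=r-s$.

For $d\ge0$, this means that $A_1,\dots,A_d$ have $n$ elements, and that
$\#A_{d+i}=\#B_i$ for all $i$. In that case
\[
u(A_1)\cdots u(A_d)\,p(A_{d+1},B_1)\cdots p(A_r,B_s)
\]
is a standard monomial. For $d=-e<0$ we get instead the standard monomial
\[
\xi(B_1)\cdots\xi(B_e)\,p(A_1,B_{e+1})\cdots p(A_r,B_s).
\]
In both cases the initial monomial is $M$, by Lemma \ref{diagonal}.

Conversely, every standard monomial $F$ has one of these two forms. By
Lemma \ref{diagonal}, the columns of the two arrays of $\ini(F)$ are the
row sets and the column sets of $F$. Hence $\ini(F)$ lies in $\Gamma$ and
determines $F$.
\end{proof}

\begin{thm}\label{basis}
The standard monomials are a $K$-basis of $S$, and $\Gamma$ is the set of
initial monomials of the non-zero elements of $S$.
\end{thm}

\begin{proof}
Proposition \ref{cone} and Lemma \ref{bijection} give the second assertion.
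Standard monomials have distinct initial monomials, so they are linearly
independent. If $0\ne f\in S$, then $\ini(f)=\ini(F)$ for some standard
monomial $F$. For a suitable $c\in K$, the invariant $f-cF$ is zero or has
a smaller initial monomial. Since monomials are well ordered, $f$ lies in
the span of the standard monomials.
\end{proof}

\subsection{Quadratic relations}
By Theorem \ref{basis}, any product of $f_\alpha$'s has a unique expansion
in standard monomials. We find the form of this expansion by comparing
degrees.

\begin{lem}\label{dominance}
Let $F$ be a product of $f_\alpha$'s with row sets $A_1,\dots,A_r$. Let
$F'$ be a standard monomial occurring in its expansion, with row sets
$A'_1,\dots,A'_s$. Then for $1\le k\le m$ and $0\le l\le n$,
\[
\sum_i\min\{l,c_k(A'_i)\}\le\sum_i\min\{l,c_k(A_i)\},
\]
with equality for $l=n$. The same holds for column sets, with $q$ in place
of $m$.
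\end{lem}

\begin{proof}
Let $\delta$ denote the degree in the variables $u_{ij}$ with $i\le k$,
$j\le l$. Suppose that $f_\alpha$ has row set $A$. In any monomial of
$f_\alpha$, the entries of $U$ lie in distinct columns, one in each row
indexed by $A$ (for $p(A,B)$, use Cauchy-Binet). So this monomial has
$\delta\le\min\{l,c_k(A)\}$, and equality holds for $\ini(f_\alpha)$. Hence
the two sums in the statement are $\delta(F')$ and $\delta(F)$, and every
product of $f_\alpha$'s has the same $\delta$ as its initial monomial.

Among the standard monomials in the expansion with largest $\delta$, let
$F_0$ be the one with the greatest initial monomial. Any other standard
monomial in the expansion has a smaller $\delta$ or a smaller initial
monomial, so it does not contain $\ini(F_0)$. Thus $\ini(F_0)$ occurs in
$F$, and $\delta(F')\le\delta(F_0)\le\delta(F)$.

For $l=n$, all the $f_\alpha$ are homogeneous for $\delta$, so
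$\delta(F')=\delta(F)$ by uniqueness of the expansion. For column sets, use
$\xi_{ji}$ in place of $u_{ij}$.
\end{proof}

Below, $C\ge A,A'\ge D$ means that both $A$ and $A'$ lie between $C$ and
$D$.

\begin{thm}\label{relations}
For non-comparable $\alpha,\beta\in H$, the expansion of
$f_\alpha f_\beta$ in standard monomials has one of the following forms,
with $e_t\in K^*$.
\begin{enumerate}
\item $u(I)\xi(J)=p(I,J)$.
\item $u(I)u(I')=\sum_t e_t\,u(I_t)u(I'_t)$, where $I_t\ge I,I'\ge I'_t$.
\item $\xi(J)\xi(J')=\sum_t e_t\,\xi(J_t)\xi(J'_t)$, where
$J_t\ge J,J'\ge J'_t$.
\item $p(A,B)p(A',B')=\sum_t e_t\,p(A_t,B_t)p(A'_t,B'_t)$, where
$A_t\ge A,A'\ge A'_t$ and $B_t\ge B,B'\ge B'_t$. Here
$A_t=B_t=\emptyset$ is allowed.
\item $p(A,B)u(I)=\sum_t e_t\,p(A_t,B)u(I_t)$, where $A_t\ge A,I\ge I_t$.
\item $p(A,B)\xi(J)=\sum_t e_t\,p(A,B_t)\xi(J_t)$, where
$B_t\ge B,J\ge J_t$.
\end{enumerate}
\end{thm}

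\begin{proof}
Relation (1) is the product rule for determinants. Let $F$ be the left side
of one of (2)--(6), and let $F'$ be a standard monomial in its expansion.

The degree of a product in $U$, minus its degree in $W$, is $n$ times the
number of its $u$-factors minus $n$ times the number of its $\xi$-factors.
This quantity is the same for $F$ and $F'$, and neither has factors of both
kinds. So $F'$ has as many $u$-factors as $F$, and as many $\xi$-factors.

By Lemma \ref{dominance} with $k=m$, $l=1$, the product $F'$ has at most as
many row sets as $F$. If $F$ has just one, then $F'$ has the same one, by
the case $l=n$. Suppose that $F$ has two row sets $A,A'$. Let $C\ge D$ be
those of $F'$, with $C=\emptyset$ if there is only one. Fix $k$ and put
$l=c_k(D)\ge c_k(C)$. The equality and the inequality of Lemma
\ref{dominance} give
\[
c_k(A)+c_k(A')=c_k(C)+c_k(D)\le\min\{l,c_k(A)\}+\min\{l,c_k(A')\}.
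\]
So $c_k(A)$ and $c_k(A')$ are at most $l=c_k(D)$. By the equality, they are
then at least $c_k(C)$. As $k$ is arbitrary, $C\ge A,A'\ge D$.

The same conclusions hold for column sets. Since the factors of $F'$ form a
chain in $H$, it has the stated form in each case.
\end{proof}

\begin{rem}
These are the six types of relations of \cite[\S 4.1]{LS}, with (5) and (6)
slightly sharpened: the set $B$ in (5), and the set $A$ in (6), do not
change. The empty minor is needed in (4), as in \cite[\S 4.3]{LS}.
\end{rem}

\subsection{A presentation for $S$}
Let $P=K[X_\alpha,\alpha\in H]$ be a polynomial ring, graded by
$\deg X_\alpha=\deg f_\alpha>0$. Let $\mathfrak a\subset P$ be the ideal
generated by the relations of Theorem \ref{relations}, with $X_\alpha$
written for $f_\alpha$. These relations are homogeneous.

\begin{thm}\label{present}
The map $P/\mathfrak a\to S$, $X_\alpha\mapsto f_\alpha$, is an
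isomorphism.
\end{thm}

\begin{proof}
By Theorem \ref{basis}, it suffices to show that the monomials whose
factors form a chain span $P/\mathfrak a$. Give $X_\alpha$ the weight
$3^{\nu(\alpha)}$, where $\nu(\alpha)$ is the number of elements of $H$
greater than $\alpha$. The weight of a monomial is the sum of the weights
of its factors.

If a monomial is divisible by $X_\alpha X_\beta$ with $\alpha,\beta$
non-comparable, replace this factor by the right side of the corresponding
relation. Relation (1) lowers the number of factors indexed by
$H_u\cup H_\xi$. Relations (2)--(6) preserve this number and raise the
weight. Indeed, each of their terms on the right has a factor $X_\gamma$
with $\gamma\le\alpha$ and $\gamma\le\beta$. Both inequalities are strict,
as $\alpha,\beta$ are non-comparable, and so
$3^{\nu(\gamma)}>3^{\nu(\alpha)}+3^{\nu(\beta)}$. Since $P$ has finitely
many monomials in each degree, the process ends.
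\end{proof}

\section{Cohen-Macaulayness of $S$}\label{cm}

\subsection{Semigroup rings and initial algebras}\label{recall}
We recall two general results, valid over any field.

\begin{thm}[Gordan, Hochster; {\cite{Ho}, \cite[6.1.2, 6.3.5]{BH}}]
\label{hochster}
Consider the monomials of $R$ whose exponents satisfy a given finite system
of homogeneous linear equations and weak inequalities with integer
coefficients. Their span is a finitely generated Cohen-Macaulay
$K$-algebra.
\end{thm}

\begin{thm}[{\cite[Corollary 2.3]{CHV}; see also \cite[\S 3]{BC}}]
\label{transfer}
Let $E$ be a graded $K$-subalgebra of $R$, and let $\ini(E)$ be the algebra
spanned by the initial monomials of its non-zero elements. If $\ini(E)$ is
finitely generated and Cohen-Macaulay, then so is $E$.
\end{thm}

\subsection{The initial algebra of $S$}

\begin{thm}\label{CM}
The ring $S$ is Cohen-Macaulay.
\end{thm}

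\begin{proof}
By Theorem \ref{basis}, $\ini(S)$ is the span of $\Gamma$. The conditions
(a), (b), (c) of \S\ref{gamma} are homogeneous and linear in the exponents.
Apply Theorem \ref{hochster}, and then Theorem \ref{transfer}.
\end{proof}

\section{The ring $K[X]^{SL_n(K)}$}\label{final}
\setcounter{subsubsection}{0}

We now collect the results. For $K$ algebraically closed and $m,q>n$, the
following is the main theorem of \cite[\S 6]{LS}.

\begin{thm}\label{main}
Let $K$ be an infinite field, $V=K^n$, and $m,q\ge n$. Let $G=SL_n(K)$ act
diagonally on $X=V^{\oplus m}\oplus(V^*)^{\oplus q}$.
\begin{enumerate}
\item \textbf{First fundamental theorem.} The functions $p(A,B)$, $u(I)$,
$\xi(J)$ indexed by $H$ generate the $K$-algebra $K[X]^G$.
\item \textbf{Second fundamental theorem.} The relations (1)--(6) of
Theorem \ref{relations} generate the ideal of all relations among these
functions.
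\item \textbf{Standard monomial basis.} The standard monomials in these
functions are a basis of $K[X]^G$ over $K$.
\item \textbf{Cohen-Macaulayness.} The ring $K[X]^G$ is Cohen-Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) is Theorem \ref{basis}, and it implies (1). Part (2) is Theorem
\ref{present}, and (4) is Theorem \ref{CM}.
\end{proof}

\end{document}
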